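\documentclass[a4paper,11pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\cA}{\mathcal A}\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}\newcommand{\cX}{\mathcal X}
\newcommand{\sH}{\mathsf H}\newcommand{\sM}{\mathsf M}\newcommand{\sN}{\mathsf N}\newcommand{\sT}{\mathsf T}\newcommand{\sZ}{\mathsf Z}
\newcommand{\bG}{\mathbb G}\newcommand{\bA}{\mathbb A}\newcommand{\fp}{\mathfrak p}
\newcommand{\ph}{\varphi}\newcommand{\coh}{\mathrm H}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\cInd}{c-Ind}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}\newtheorem{lm}[thm]{Lemma}\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\numberwithin{equation}{section}

\begin{document}
\title{Affine Deligne-Lusztig varieties of higher level\\ in arbitrary relative position}
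\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the generic part of the $\ell$-adic cohomology of Ivanov's varieties $X^m_{w_m}(b)$, for every reductive group over $\mathbb F_q((t))$ which splits over an unramified extension, every level $m\ge1$, every relative position $w_m$ and every $b$. It lies in one degree, and it matches the generic irreducible representations of the stabilizer of $w_m$ with compactly induced representations of $J_b(F)$. For an arbitrary character of the torus we reduce the cohomology, at the level adapted to that character, to varieties of finite type. For $\GL_2$ we find the exact range in which Ivanov's realization of the local Langlands correspondence holds.
\end{abstract}

\section{Introduction}

Deligne and Lusztig \cite{DL} attach a variety to every element of the Weyl group of a finite reductive group, and for each of these varieties a character in general position cuts out an irreducible representation. For the affine varieties of higher level introduced by Ivanov \cite{Iv}, results of this kind have been obtained for particular elements which are long compared with the level. This article removes the restriction on the element.

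Let $k$ be a field with $q$ elements and characteristic $p$, let $F=k((t))$ and $L=\bar k((t))$, and let $\sigma$ be the Frobenius of $L/F$. Let $G$ be a connected reductive group over $F$ which splits over $L$. Choose an $L$-split maximal $F$-torus $T$ whose apartment contains a $\sigma$-stable alcove $\mathfrak a$. Let $I$ be the Iwahori subgroup of $\mathfrak a$, and let $\tilde W$ be the extended affine Weyl group, with length function $l$. We write $G_{x,r}\subseteq G(L)$ and $T_r\subseteq T(L)$ for the Moy-Prasad subgroups, and $I^m=G_{x,m+}$ for $x\in\mathfrak a$. For $b\in G(L)$, $w\in\tilde W$ and a double coset $w_m\in I^m\backslash IwI/I^m$ put
\[ X^m_{w_m}(b)=\{gI^m\colon g^{-1}b\sigma(g)\in w_m\}. \]
The $\sigma$-centralizer $J_b(F)$ of $b$ acts on the left. The stabilizer $I_{m,w_m}\subseteq I$ of $w_m$ under $\sigma$-conjugation acts on the right.

The main theorem of \cite{Iv} concerns $G=\GL_2$, $b=1$ and an element of length $2n-1$ with $n>m$. It identifies an isotypic part of the cohomology with the cuspidal representation $\pi_\chi$ of \cite{BH}. Chan and Ivanov \cite{CI} treated the inner forms of $\GL_n$, for a family of elements $\dot w_r$ with Coxeter finite part and $r>m$, and identified the limit of these varieties with Lusztig's semi-infinite construction. Takamatsu \cite{Ta} studied the analogous family for $\mathrm{GSp}$. The cohomology of Deligne-Lusztig varieties inside one parahoric subgroup is now understood in great generality \cite{CS,Ni,IN,Ty,LNY}. Those results apply to $X^m_{w_m}(b)$ once it has been decomposed into such varieties, and no such decomposition is known for general $w$. At Iwahori level, arbitrary $w$ and $b$ were treated by He \cite{He}.

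Let $\dot w$ be a lift of $w$ to the normalizer of $T$ which is fixed by a power of $\sigma$, and let $\ph=\mathrm{Ad}(\dot w)\circ\sigma$. The group $(T_m/T_{m+1})^\ph$ acts on every $X^m_{w_m}(b)$. A character of this group, or of $(T_0/T_{m+1})^\ph$, is \emph{generic} if it has level exactly $m$ along every coroot. In the setting of \cite{Iv} these characters come from the minimal pairs. Let $e$ be the number of affine roots $a$ such that the strip $\{0<a<m\}$ contains all alcoves $\ph^i\mathfrak a$, $i\in\mathbb Z$. Let $\nu_b$ be the dominant Newton point of $b$ and $2\rho$ the sum of the positive roots. Our main result needs no assumption on $p$, $q$ or $w$.

\begin{mainthm}
Let $m\ge1$. The generic part of $\coh_c^*(X^m_{w_m}(b))$ vanishes unless $b$ is $\sigma$-conjugate to $\dot w$ and $w_m$ is $I$-$\sigma$-conjugate to $I^m\dot wI^m$. In that case it is concentrated in degree
\[ l(w)+\dim(I_{m,w_m}/I^m)-\langle2\rho,\nu_b\rangle \]
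and is isomorphic to $\bigoplus_\theta\Pi_\theta\otimes\omega_\theta$, where $\theta$ runs through the generic characters of $(T_0/T_{m+1})^\ph$. Here $\Pi_\theta$ is the $J_b(F)$-representation compactly induced from a Heisenberg-Weil representation attached to $\theta$. The $\omega_\theta$ are the distinct generic irreducible representations of $\pi_0(I_{m,w_m}/I^m)$, and they have dimension $q^{e/2}$.
\end{mainthm}

For elliptic $w\sigma$ one obtains supercuspidal representations from the $\Pi_\theta$ (Corollary \ref{cor:ell}). The theorem shows that the correspondence starts from \emph{characters} exactly when $e=0$. For $e>0$ it persists, but the torus has to be replaced by a non-abelian group. For $\GL_2$ we also treat the non-minimal pairs. Ivanov's theorem holds for a character of essential level $r$ if and only if $2(m-n)<r$, and we compute the cohomology outside this range too (Theorem \ref{thm:gl2}).

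The proof passes through a result on \emph{all} smooth characters $\theta$ of $T_0^\ph$, in which $I^m$ is replaced by a level adapted to $\theta$ (Theorem \ref{thm:adapted}). For all $w$ and $b$, the $\theta$-part of the cohomology at this level is assembled by long exact sequences from explicit compact inductions. If $\theta$ is non-singular, there is at most one term. If $p$ is good for $G$, so for all $p$ in type $A$, we obtain an exact criterion for non-vanishing, and concentration in one degree for non-singular $\theta$. We do not determine the connecting maps for singular $\theta$, nor the non-generic part at level $I^m$ for general $G$.

Instead of describing the varieties, we change the level by one affine root subgroup at a time. This extends the reduction method of \cite{DL} and \cite{He}. The adapted levels are modelled on the types of Roche \cite{Ro} and Yu \cite{Yu}; see \cite{LNY} for small $p$. The flow in Lemma \ref{lm:flow} is that of He and Nie \cite{HN2}, and Proposition \ref{prop:terminal} adapts the argument for fundamental alcoves in \cite{GHKR}. The varieties of finite type at the end of the reduction are of the kind studied in \cite{CS,Ni,IN,Ty}. Their cohomology (Section \ref{sec:Y}) and the intertwining in Lemma \ref{lm:int} are essentially known, and we include proofs in the form we need.

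\subsection*{Outline of the paper}
Section \ref{sec:levels} describes the effect of adding one root subgroup to the level. Section \ref{sec:adapted} treats the level adapted to a character, and Section \ref{sec:m} proves Theorem \ref{thm:main}. Section \ref{sec:types} relates the results to cuspidal types.

\section{Levels and their varieties}\label{sec:levels}

\subsection{Some notations and preliminaries}

We write $G$, $T$ and $N_T$ also for the $L$-points of $G$, of $T$ and of its normalizer. Let $\fp=t\bar k[[t]]$, let $\Phi$ be the set of roots, and let $\cA$ be the apartment of $T$ for the adjoint group. Fix a Chevalley system $(u_\alpha)$, normalized so that $u_{\pm\alpha}$ come from the standard root subgroups of $\SL_2$. For an affine root $a=\alpha+n$ put $U_a=u_\alpha(\fp^n)$ and $u_a(z)=u_\alpha(zt^n)$, $z\in\bar k$. The gradient of $a$ is always denoted by $\alpha$, and we abbreviate $U_a\subseteq H$ to $a\in H$. We have $\ph(U_a)=U_{\ph a}$ with $(\ph a)(x)=a(\ph^{-1}x)$. Put $J=G^\ph=J_{\dot w}(F)$ and
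\[ \lambda(g)=g^{-1}b\sigma(g)\dot w^{-1},\qquad \lambda_0(g)=g^{-1}\ph(g),\qquad\text{so that}\quad\lambda(gu)=u^{-1}\lambda(g)\ph(u). \]

All schemes are replaced by their perfections. Cohomology has coefficients in $\overline{\mathbb Q}_\ell$, $\ell\ne p$, and Tate twists are omitted. For a scheme locally of finite type, $\coh^*_c$ is the colimit over the quasi-compact open subsets. Groups act by push-forward, so right actions give right modules. The members of a connected family of automorphisms all induce the same map on $\coh_c^*$ (proof of \cite{DL} 6.4); we call this the \emph{homotopy principle}.

Call a set $\Sigma$ of affine roots \emph{closed} if
\begin{itemize}
\item it is stable under $a\mapsto a+1$, and its elements are positive at a common point of $\cA$;
\item it contains $ia+ja'$ whenever $a,a'\in\Sigma$ have non-proportional gradients and the constant $C_{ij}$ in Chevalley's commutator formula is non-zero in $k$.
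\end{itemize}
Suppose that $T''\subseteq T_0$ contains $\alpha^\vee(1+\fp^{a+a'})$ for all $a,a'\in\Sigma$ with opposite gradients. By \cite{BT} 6.4.9, for any positive system the group generated by $T''$ and the $U_a$, $a\in\Sigma$, factors uniquely as $U_\Sigma^-T''U_\Sigma^+$, where $U_\Sigma^\pm$ is the product of the root subgroups prescribed by $\Sigma$. We say that this group is \emph{spanned} by $T''$ and $\Sigma$. Intersections of such groups are computed factor by factor.

\subsection{Levels attached to a character}

Let $\theta$ be a character of $(T_0/T_{m+1})^\ph$, where $m\ge0$, and let $\cL_\theta$ be the local system on $T_0/T_{m+1}$ obtained from $\theta$ and the Lang isogeny. Choose $N$ such that $\sigma^N$ acts trivially on $X_*(T)$ and agrees with $\ph^N$ on $T$. Put $\Nm=\prod_{i=0}^{N-1}\ph^i$ on $T$. Let $r_\alpha\ge0$ be the least integer such that the character $\theta\circ\Nm\circ\alpha^\vee$ of $\mathbb F_{q^N}[[t]]^\times$ is trivial on the $(r_\alpha+1)$-units. We call $\alpha$ \emph{wild} if $r_\alpha>0$, \emph{tame} if $r_\alpha=0$, and \emph{singular} if this character is trivial. These notions depend only on $\cL_\theta$ and are $\ph$-invariant. We call $\theta$ \emph{non-singular} if no root is singular. Put
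\[ a^*=r_\alpha-a,\qquad T'=T_{m+1}\prod_{\alpha\in\Phi}\alpha^\vee(1+\fp^{r_\alpha+1}),\qquad\bar T=T_0/T'. \]
Define $\iota\colon\bG_a\to\bar T$ by $z\mapsto\alpha^\vee(1+zt^{r_\alpha})$ if $\alpha$ is wild, and $\iota\colon\bG_m\to\bar T$ by $z\mapsto\alpha^\vee(z)$ if $\alpha$ is tame.

\begin{lm}\label{lm:r}
(i) The character $\theta$ factors through $\bar T^\ph$. Hence $\cL_\theta$ descends to $\bar T$, and $\iota^*\cL_\theta$ is trivial if and only if $\alpha$ is singular.

(ii) If $\gamma=i\alpha+j\beta$ and $C_{ij}\ne0$ in $k$, then $r_\gamma\le\max(r_\alpha,r_\beta)$.
\end{lm}

\begin{proof}
(i) Under the Artin-Hasse isomorphism $1+\fp\cong\prod_{p\nmid i}W(\bar k)$, each $1+\fp^r$ is a product of ideals. So $T'=\prod_i\Lambda_i\otimes W(\bar k)$ for sublattices $\Lambda_i\subseteq X_*(T)$, and the $\sigma^N$-fixed points of $T'$ are generated by those of the groups defining it. Thus $\theta\circ\Nm$ is trivial on them. Since $T'$ is connected, $\Nm$ maps them onto $T'^\ph$.

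(ii) In the root systems of rank two, $\gamma^\vee\in\mathbb Z\alpha^\vee+\mathbb Z\beta^\vee$ unless $\alpha,\beta$ are short and $\gamma$ is long. In that case $|C_{ij}|$ is the ratio of the squared root lengths. So $C_{ij}\gamma^\vee\in\mathbb Z\alpha^\vee+\mathbb Z\beta^\vee$ always, and the claim follows because the $1$-units form a pro-$p$ group.
\end{proof}

A \emph{level} is a group $H$ spanned by $T'$ and a closed set in which all gradients occur. Put $R=H\cap\ph^{-1}H$ and
\[ X_H=X_H(b)=\{gH\colon g^{-1}b\sigma(g)\in H\dot w\sigma(H)\}\cong\lambda^{-1}(H)/R. \]
This scheme is locally of finite type by the argument of \cite{Iv} Lemma 2.4. It carries commuting actions of $J_b(F)$ and $\bar T^\ph$. Set
\[ l(H)=\dim H/R=\#\{a\in H\colon\ph a\notin H\},\qquad\sH_i(H)=\coh_c^{2l(H)-i}(X_H). \]
With this normalization $\sH_i(H)$ does not change if $R$ is replaced by a smaller level and $l(H)$ by its codimension in $H$, since the fibers that are added are affine spaces.

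\subsection{Adding one root subgroup}

Let $H$ be a level which is normal in a bounded group $B\supseteq T_0$. An affine root $c$ \emph{escapes forwards} if for some $j\ge1$ we have $c,\ph c,\dots,\ph^{j-1}c\in B$ and $\ph^jc\in H$. It \emph{escapes backwards} if the same holds with $\ph^{-1}$ in place of $\ph$.

\begin{lm}[Key computation]\label{lm:key}
Let $a\in B$ be such that $a,a^*\notin H$, $a+1\in H$, and $HU_a$ is a level.
\begin{itemize}
\item[(i)] If $a$ escapes in one direction, then $\sH_i(HU_a)\cong\sH_i(H)$.
\item[(ii)] Suppose that $\alpha$ is wild, $a^*+r_\alpha\in H$, and $U_a$ commutes modulo $H$ with $U_c$ for all $c\in B$, $c\ne a^*$. If $a^*$ escapes in both directions, then $\sH_i(HU_a)[\theta]\cong\sH_{i-2}(H)[\theta]$.
\item[(iii)] Suppose that $\alpha$ is tame, $a^*\in B$, and $a^*+1,\ph a^*,\ph^{-1}a^*\in H$. If $\alpha$ is not singular, the conclusion of (ii) holds. If $\alpha$ is singular, there is a long exact sequence
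\[ \dots\to\sH'_i(H)[\theta']\oplus\sH'_{i-1}(H)[\theta']\to\sH_i(HU_a)[\theta]\to\sH_{i-2}(H)[\theta]\to\cdots. \]
Here $\sH'$ is formed with $\dot w'=n_a\dot w$, where $n_a$ lifts the reflection in $a$, and $\cL_{\theta'}\cong\cL_\theta$.
\end{itemize}
All maps commute with $J_b(F)$. The isomorphism in (i) commutes with the normalizer of $HU_a$ in $B\cap J$, and the one in (ii) is induced by restriction to $X_H$.
\end{lm}

\begin{proof}
Let $\cX=\lambda^{-1}(HU_a)/R$, so that $\sH_i(HU_a)=\coh_c^{2l(H)+2-i}(\cX)$. Define $z\colon\cX\to\bA^1$ by $\lambda(g)\in u_a(z)H$. The fiber over $0$ is $X_H$; let $\cX^\circ$ be its complement. The elements $u$ below lie in $B\cap\ph^{-1}B$, which normalizes $R$. Congruences are modulo $H$.

(i) Let $v=u_a(z)$. According to the direction of escape, put $u=v\ph(v)\cdots\ph^{j-1}(v)$ or $u=(\ph^{-j}(v)\cdots\ph^{-1}(v))^{-1}$. Then $u^{-1}v\ph(u)=\ph^{\pm j}(v)\in H$. So $g\mapsto(gu,z)$ is an isomorphism $\cX\cong X_H\times\bA^1$. Hence $R^iz_!\overline{\mathbb Q}_\ell$ is constant, and $\coh_c^{i+2}(\cX)$ is canonically its stalk at $0$. This description also gives the equivariance.

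For (ii) and (iii) let $\Theta=\{(\tau,\epsilon)\colon\tau\in\bar T,\ \lambda_0(\tau)=\iota(\epsilon)\}$. It is an extension of $\bG_a$ or $\bG_m$ by $\bar T^\ph$, and $\theta$ is trivial on $\bar T^\ph\cap\Theta^\circ$ if and only if $\iota^*\cL_\theta$ is trivial. We extend the action of $\bar T^\ph$ on $\cX^\circ$ to a family of automorphisms parametrized by $\Theta$. If $\alpha$ is not singular, the homotopy principle then gives $\coh_c^*(\cX^\circ)[\theta]=0$, as required.

(ii) Choose $j,j'\ge1$ minimal with $\ph^ja^*,\ph^{-j'}a^*\in H$. For $v=u_{a^*}(z')$ put $u(z')=\ph^{-j'}(v)\cdots\ph^{j-1}(v)$. Then $\ph(u(z'))\equiv u(z')$. Exactly one factor belongs to the root $a^*$, so the commutator formula in $\SL_2$ gives
\[ u(z')^{-1}u_a(z)\ph(u(z'))\equiv u_a(z)\iota(zz'). \]
The family is $g\mapsto g\,u(-\epsilon/z)\,\tau$.

(iii) For $z\ne0$ and $v=u_{a^*}(1/z)$ we have $u_a(z)=v\alpha^\vee(z)n_av$. Put $u=v\ph^{-1}(v)^{-1}$. Then $u\equiv v$ and $\ph(u)\equiv v^{-1}$, and these congruences determine $u$ modulo $R$. So $g\mapsto(gu,z)$ is an equivariant isomorphism
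\[ \cX^\circ\cong\{(gR,z)\colon\lambda(g)\in\alpha^\vee(z)n_aH\}. \]
On the right, $(\tau,\epsilon)\in\Theta$ acts by $(g,z)\mapsto(g\tau,z\epsilon')$, where $\epsilon'=\epsilon\,\alpha(\ph\tau)^{-1}\bmod\fp$.

Now let $\alpha$ be singular, so that $\theta$ extends uniquely to a character $\tilde\theta$ of $\pi_0(\Theta)$. Let $\ph'=\mathrm{Ad}(n_a)\ph$. The homomorphism $\epsilon'\colon\Theta\to\bG_m$ is onto, with kernel $\bar T^{\ph'}$. The fiber over $z=1$ is the variety $X'_H$ attached to $\dot w'$. Hence $\cX^\circ=(X'_H\times\Theta)/\bar T^{\ph'}$, and
\[ \coh_c^*(\cX^\circ)[\theta]=\coh_c^*(X'_H)[\theta']\otimes\coh_c^*(\bG_m),\qquad\theta'=\tilde\theta|_{\bar T^{\ph'}}. \]
This gives the exact sequence. Finally, $(\tau,\epsilon)\mapsto\lambda_0(\tau)\iota(\epsilon)^{-1}$ is a $\Theta$-torsor $\bar T\times\bG_m\to\bar T$. On the subgroups $\{\epsilon=1\}$ and $\{\epsilon'=1\}$ it restricts to the Lang isogenies of $\ph$ and $\ph'$. So $\cL_\theta$ and $\cL_{\theta'}$ are both its push-out along $\tilde\theta$.
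\end{proof}

\section{Cohomology at the adapted level}\label{sec:adapted}

In this section $w$, $\theta$ and $b$ are arbitrary.

\subsection{Walls and chambers}

Put $\tilde a=a-r_\alpha/2$, so that $\widetilde{a^*}=-\tilde a$. For $y\in\cA$ let $H_y$ be generated by $T'$ and the $U_a$ with $\tilde a(y)>0$. Let $P_y$ be generated by $T_0$ and the $U_a$ with $\tilde a(y)\ge0$. By Lemma \ref{lm:r}(ii), $H_y$ is a level. It is normal in $P_y$: for non-proportional gradients use the same lemma, and for opposite gradients use the commutator formula in $\SL_2$ and the definition of $T'$.

The zero sets of the $\tilde a$ are called \emph{walls}. They form a $\ph$-stable arrangement, and each belongs to exactly one pair $\{a,a^*\}$. On a chamber $C$ of this arrangement $H_y$ is constant. We denote it by $H_C$ and put
\[ X_C=X_{H_C},\qquad l(C)=l(H_C),\qquad\cH^j(w,\theta,C)=\coh_c^{l(C)+j}(X_C)[\theta]. \]

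\begin{prop}\label{prop:wall}
Let $C,C'$ be adjacent chambers, with $\tilde a>0$ on $C$ and $\tilde a<0$ on $C'$. Assume $\ph a\ne a$ and $l(C')\le l(C)$. If the lengths are equal or $\alpha$ is not singular, then $\cH^j(w,\theta,C)\cong\cH^j(w,\theta,C')$. Otherwise there is a long exact sequence
\[ \dots\to\cH^j(w',\theta',C)\oplus\cH^{j-1}(w',\theta',C)\to\cH^j(w,\theta,C)\to\cH^j(w,\theta,C')\to\cdots, \]
with $w',\theta'$ as in Lemma \ref{lm:key}, and the length of $C$ with respect to $w'$ is $l(C)-1$.
\end{prop}

\begin{proof}
Let $y$ be a general point of the common face, $H=H_y$ and $B=P_y$. Then $H_C=HU_a$ and $H_{C'}=HU_{a^*}$. If $\ph a=a^*$, the lengths agree, and $g\mapsto gu_a(z)$ is an isomorphism $\lambda^{-1}(H_C)/R\cong\lambda^{-1}(H_{C'})/R$.

Otherwise $y$ does not lie on the walls of $\ph^{\pm1}a$. Let $n(a)$ be the number of signs for which $\ph^{\pm1}a\in H$. Then
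\begin{equation}\label{eq:n}
n(a)+n(a^*)=2,\qquad l(C)=l(H)+1-n(a),\qquad l(C')=l(H)+1-n(a^*).
\end{equation}
So $n(a^*)\ge1$, and Lemma \ref{lm:key}(i) compares $H_{C'}$ with $H$. To compare $H_C$ with $H$, use part (i) if $n(a)=1$, and part (ii) or (iii) if $n(a)=0$. In the singular case of (iii) we have $\ph'^{-1}a=\ph^{-1}a^*\in H$, and $\ph'a\notin H$ because $n_a$ normalizes $H$. So $\sH'_i(H)\cong\sH'_i(H_C)$ by (i), and \eqref{eq:n} gives the length.
\end{proof}

Let $A$ be the linear part of the action of $\ph$ on $\cA$. It is orthogonal for a suitable scalar product. There is a unique $A$-invariant vector $\nu$ for which $\cA_\ph=\{y\colon\ph y=y+\nu\}$ is non-empty. It is the Newton point of $\dot w$ modulo the center, so $\sum_{\alpha(\nu)>0}\alpha(\nu)=\langle2\rho,\nu_{\dot w}\rangle$. Call $C$ \emph{terminal} if its closure contains a point $y\in\cA_\ph$ such that every wall through $y$ contains $\cA_\ph$.

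\begin{lm}\label{lm:flow}
Every chamber can be joined to a terminal one by finitely many steps $C\to C'$ which satisfy the assumptions of Proposition \ref{prop:wall}.
\end{lm}

\begin{proof}
Write a point of the given chamber as $y+v$, with $y\in\cA_\ph$ and $v$ in the image of $1-A$. Put $x_s=y+\exp(s(A+A^{-1}-2))v$. Then $x_s\to y$ for $s\to\infty$, and
\[ \tfrac{d}{ds}\tilde a(x_s)=\tilde a(\ph x_s)+\tilde a(\ph^{-1}x_s)-2\tilde a(x_s). \]
For starting points outside a set of measure zero, every wall through $y$ contains $\cA_\ph$, and no $x_s$ lies on two walls. The path is bounded for $s\ge0$, and each $\tilde a(x_s)$ is a non-zero finite sum of real exponentials. So there are finitely many crossings, and the last chamber is terminal. If $\ph a\in\{a,a^*\}$, the differential equation shows that $\tilde a(x_s)$ never vanishes. Where $\tilde a(x_s)$ changes from positive to negative, its derivative is $\le0$. Hence $n(a)\le1$, and $l(C')\le l(C)$ by \eqref{eq:n}.
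\end{proof}

\subsection{The structure of $X_C$ for terminal $C$}

Let $C$ be terminal, with $y$ as in the definition, and let $\Psi=\{a\colon\tilde a(y)=0\}$. This set is $\ph$-stable. Its gradients vanish on all $A$-invariant vectors, so $\ph$ fixes no element of $\Psi$. Let $P^0$ be generated by $T_0$ and the $U_a\subseteq P_y$ with $\alpha(\nu)=0$. Let $P^\pm\subseteq H_y$ be generated by those with $\pm\alpha(\nu)>0$. Then $P_y=H_yP^0=P^-P^0P^+$. The groups $P^0$ and $P^0\cap H_y$ are $\ph$-stable, so $\ph$ induces a Frobenius on $\bar P=P_y/H_y$. With $\bar U=H_C/H_y$ put
\[ Y_C=\{h\in\bar P\colon\lambda_0(h)\in\bar U\}/(\bar U\cap\ph^{-1}\bar U). \]

\begin{prop}\label{prop:terminal}
The variety $X_C(b)$ is empty unless $b$ is $\sigma$-conjugate to $\dot w$. One has $X_C(\dot w)\cong J\times^{J\cap P_y}Y_C$ and $\dim Y_C=l(C)-\langle2\rho,\nu_{\dot w}\rangle$.
\end{prop}

\begin{proof}
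Let $Q=P_y\cap\ph^{-1}P_y$. We claim that $\lambda_0(Q)=P_y$. Let $g=g^-g^0g^+\in P_y$, with $g^\pm\in G_{y,s}$ and $s>0$. As $(\ph a)(y)=a(y)-\alpha(\nu)$, both $\ph(g^-)$ and $\ph^{-1}(g^+)$ lie in $P_y\cap G_{y,s+}$. So $u=g^-\ph^{-1}(g^+)^{-1}$ lies in $Q\cap G_{y,s}$, and $u^{-1}g\ph(u)\in g^0G_{y,s+}$. Iterating and passing to the limit, we move $g$ into $P^0$. There Lang's theorem applies, which proves the claim.

The first assertion follows, since $H_C\subseteq P_y$. For $b=\dot w$ we get $\lambda^{-1}(P_y)=JQ$. Let $R_y=H_y\cap\ph^{-1}H_y$. The subsets $jQ/R_y$, for $j\in J/(J\cap P_y)$, are closed and disjoint, and a bounded set meets only finitely many of them. Hence they are also open in $JQ/R_y$. The factorization of $P_y$ shows that $Q/R_y=\bar P$, compatibly with $\ph$. This gives the isomorphism.

The roots of $\Psi$ contribute $\dim Y_C$ to $l(C)$. The other roots counted by $l(C)$ are those with $\tilde a(y)>0>\tilde a(y)-\alpha(\nu)$. There is one in each $\ph$-orbit with $\alpha(\nu)>0$. A suitable power $\ph^N$ is the translation by $N\nu$, so the number of these orbits is $\sum_{\alpha(\nu)>0}\alpha(\nu)$.
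\end{proof}

\subsection{Cohomology of $Y_C$}\label{sec:Y}

For $a\in\Psi$ let $\bar U_a\cong\bG_a$ be the image of $U_a$ in $\bar P$. The image $\sZ$ of $T_1$ is central. By Lemma \ref{lm:r}(ii), $\sN=\sZ\prod_{a\in\Psi\text{ wild}}\bar U_a$ is a normal subgroup. In it $\bar U_a$ commutes with $\bar U_c$ for $c\ne a^*$, and the commutator of $u_a(z)$ and $u_{a^*}(z')$ is $\iota(zz')$. Hence the commutator and $\cL_\theta$ give a non-degenerate pairing on the vector group $V=\sN/\sZ$, and on $V^\ph$. So $\sN^\ph$ has a unique irreducible representation $\eta$ on which $\sZ^\ph$ acts by $\theta$. The next lemma uses only these relations.

\begin{lm}\label{lm:heis}
Let $\Lambda\subseteq\sN$ be the product of the $\bar U_a$ over a set of representatives of the wild pairs $\{a,a^*\}$. Put $\Lambda_0=\Lambda\cap\ph^{-1}\Lambda$, $\tilde Y=\{n\in\sN\colon\lambda_0(n)\in\Lambda\}$ and $Y_\Lambda=\tilde Y/\Lambda_0$. Then $\coh^*_c(Y_\Lambda)[\theta]$ is $\eta$, placed in degree $\dim Y_\Lambda$.
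\end{lm}

\begin{proof}
The map $(g,g')\mapsto(\lambda_0(g),g^{-1}g')$ identifies $\sN^\ph\backslash(\tilde Y\times\tilde Y)$ with $\{(u,n)\in\Lambda\times\sN\colon n^{-1}u\ph(n)\in\Lambda\}$. This is a $\sZ^\ph$-torsor over $\Lambda\times W$, where $W=\{v\in V\colon\ph v-v\in\Lambda\}$. The local system attached to $\theta$ is the product of the commutator pairing of $u$ and $v$ with a local system on $W$ which is trivial on $\Lambda_0$. Its direct image with compact supports on $W$ is supported on $W\cap\Lambda^\perp=W\cap\Lambda=\Lambda_0$. Therefore
\[ \big(\coh_c^*(\tilde Y)[\theta^{-1}]\otimes\coh_c^*(\tilde Y)[\theta]\big)^{\sN^\ph} \]
is one-dimensional, in degree $2\dim\Lambda+2\dim\Lambda_0$. The two factors are multiples of $\eta^\vee$ and $\eta$, so each is irreducible and lies in one degree. On $Y_\Lambda$ the two degrees add up to $2\dim Y_\Lambda$. Each is at least $\dim Y_\Lambda$, because $Y_\Lambda$ is finite \'etale over the smooth affine group $W/\Lambda_0$.
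\end{proof}

We will use the following condition on $\theta$.
\begin{itemize}
\item[(L)] The tame roots form a Levi subsystem $\Phi_0$ of $\Phi$.
\end{itemize}
It holds if there are no tame roots. It also holds if $p$ is good for $\Phi$. Indeed, the cocharacters along which $\theta$ has level $0$ form a subgroup of $p$-power index, while the torsion of $\mathbb Z\Phi^\vee/\mathbb Z\Phi_0^\vee$ involves only bad primes.

Assume (L). As $L$ has equal characteristic, $T(\bar k)$ and the $u_a(\bar k)$ with $a\in\Psi$ tame generate a group which maps isomorphically onto a Levi subgroup of $G_{y,0}/G_{y,0+}$. Its image $\sM$ in $\bar P$ is $\ph$-stable, and $\bar P=\sN\rtimes\sM$. Let $Y_\sM$ be the classical Deligne-Lusztig variety obtained from $\sM$ and $\bar U\cap\sM$ by the formula defining $Y_C$. Let $\theta_0$ be the restriction of $\theta$ to $T(\bar k)^\ph$.

Choose a vector $v$ which is killed by the tame roots and by no other root. Let $\Lambda$ be the product of the $\bar U_a$ with $a\in\Psi$ and $\alpha(v)>0$. It is normalized by $\sM$. So $\kappa=\coh_c^{\dim Y_\Lambda}(Y_\Lambda)[\theta]$ is an extension of $\eta$ to $\bar P^\ph$, on which $\sM^\ph$ acts through conjugation on $Y_\Lambda$.

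\begin{prop}\label{prop:explicit}
Assume (L), let $C$ be terminal, and let $b=\dot w$. Then
\[ \cH^{j-\langle2\rho,\nu_b\rangle}(w,\theta,C)\cong\cInd_{J\cap P_y}^J\big(\kappa\otimes\coh_c^{\dim Y_\sM+j}(Y_\sM)[\theta_0]\big). \]
This is zero for $j<0$ and non-zero for $j=0$. If $\theta$ is non-singular, it is zero for $j\neq0$.
\end{prop}

\begin{proof}
Move a general direction of the tangent cone of $C$ at $y$ along a straight line towards $v$. It crosses only wild walls through $y$. So by Proposition \ref{prop:wall} we may assume $\bar U=\Lambda(\bar U\cap\sM)$. For $n\in\sN$ and $h\in\sM$ we have $\lambda_0(nh)=h^{-1}\lambda_0(n)h\cdot\lambda_0(h)$. Hence $Y_C=Y_\Lambda\times Y_\sM$, and the formula follows from Proposition \ref{prop:terminal} and Lemma \ref{lm:heis}.

Next, $\coh^i_c(Y_\sM)=0$ for $i<\dim Y_\sM$. For an element of minimal length in its twisted conjugacy class this holds because the variety is affine (\cite{BR} Theorem A). Any element can be brought to minimal length by twisted conjugations by simple reflections which do not increase the length \cite{HN1}. Such a step either preserves the cohomology or decomposes the variety as in the proof of Lemma \ref{lm:key}(iii), so the vanishing follows by induction on the length.

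By the main theorem of \cite{Du}, the Deligne-Lusztig restriction of a Gelfand-Graev representation is the regular representation of the torus, placed in degree $\dim Y_\sM$. This gives the non-vanishing. If $\theta$ is non-singular, so is $\theta_0$. Then $\coh_c^*$ and $\coh^*$ have the same $\theta_0$-part (\cite{DL} 9.8), and Poincar\'e duality gives the last claim.
\end{proof}

\subsection{Arbitrary chambers}

Starting from $(w,\theta,C)$, follow the steps of Lemma \ref{lm:flow}. Whenever the exact sequence of Proposition \ref{prop:wall} occurs, open a new branch at $(w',\theta',C)$ and treat it in the same way. The length drops at each branching, so we obtain a finite tree, which does not depend on $b$. Each leaf $f$ is a triple $(w_f,\theta_f,C_f)$ with $C_f$ terminal for $w_f$. Let $k_f$ be the number of times $w$ was changed on the way to $f$. Let $\mathcal E(b)$ be the set of leaves for which $\dot w_f$ is $\sigma$-conjugate to $b$.

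\begin{thm}\label{thm:adapted}
Let $w$, $\theta$, $C$ and $b$ be arbitrary, and let $d=l(C)-\langle2\rho,\nu_b\rangle$.
\begin{itemize}
\item[(i)] The graded representation $\cH^*(w,\theta,C)$ is obtained by finitely many long exact sequences from $\binom{k_f}{i}$ copies of $\cH^{*-i}(w_f,\theta_f,C_f)$, for $f\in\mathcal E(b)$ and $0\le i\le k_f$. These are compactly induced from the cohomology of the varieties $Y_{C_f}$. If $\theta$ is non-singular, there is one leaf, and it has $(w_f,\theta_f,k_f)=(w,\theta,0)$.
\item[(ii)] Assume (L). Then $\coh_c^i(X_C(b))[\theta]=0$ for $i<d$. It is non-zero for $i=d$ if $\mathcal E(b)\ne\emptyset$, and zero for all $i$ otherwise.
\item[(iii)] Assume (L), and let $\theta$ be non-singular. Then $\coh_c^i(X_C(b))[\theta]=0$ unless $i=d$ and $b$ is $\sigma$-conjugate to $\dot w$. With the data of the leaf,
\[ \coh_c^d(X_C(\dot w))[\theta]\cong\cInd_{J\cap P_y}^J\big(\kappa\otimes\coh_c^{\dim Y_\sM}(Y_\sM)[\theta_0]\big). \]
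\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Propositions \ref{prop:wall} and \ref{prop:terminal}, and (iii) follows from (i) and Proposition \ref{prop:explicit}. Part (ii) holds at the leaves by Propositions \ref{prop:terminal} and \ref{prop:explicit}. It passes through the exact sequence of Proposition \ref{prop:wall}: either the left-hand term vanishes identically, or its non-zero component with $j=-\langle2\rho,\nu_b\rangle$ injects into the middle term.
\end{proof}

\section{Cohomology at level $m$}\label{sec:m}

\subsection{Definitions and results}

Let $m\ge1$ and $\sT=T_m/T_{m+1}$. The character $\theta$ is \emph{generic} if $r_\alpha=m$ for all $\alpha$. This depends only on $\psi=\theta|_{\sT^\ph}$, which we then call generic as well. In this section $T'=T_{m+1}$ and $a^*=m-a$. The group $\sT$ is central in $I/I^m$, so $\sT^\ph\subseteq I_{m,w_m}/I^m$ for every $w_m$ over $w$. The \emph{generic part} of a representation is the sum of its $\psi$-isotypic parts for generic $\psi$.

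Condition (L) holds for generic $\theta$, with $\sM=T(\bar k)$ and $P_y=T_0G_{y,m/2}$. So the representation in Theorem \ref{thm:adapted}(iii) is
\[ \Pi_\theta=\cInd_{J\cap P_y}^J\kappa_\theta,\qquad\kappa_\theta=\kappa\otimes\theta_0. \]

\begin{thm}\label{thm:main}
Let $m\ge1$, $w\in\tilde W$, $w_m\in I^m\backslash IwI/I^m$ and $b\in G(L)$.
\begin{itemize}
\item[(i)] The generic part of $\coh_c^*(X^m_{w_m}(b))$ is zero unless $b$ is $\sigma$-conjugate to $\dot w$ and $w_m$ is $I$-$\sigma$-conjugate to $I^m\dot wI^m$.
\item[(ii)] Let $w_m=I^m\dot wI^m$. There is a bijection $\theta\mapsto\omega_\theta$ from the generic characters of $\bar T^\ph$ to the generic irreducible representations of $\pi_0(I_{m,w_m}/I^m)$, which preserves the character of $\sT^\ph$. One has $\dim\omega_\theta=q^{e/2}$, and $\omega_\theta=\theta$ if $e=0$.
\item[(iii)] For this $w_m$ and $b=\dot w$, the generic part of $\coh^*_c(X^m_{w_m}(b))$ is $\bigoplus_\theta\Pi_\theta\otimes\omega_\theta$, placed in degree $l(w)+\dim(I_{m,w_m}/I^m)-\langle2\rho,\nu_b\rangle$.
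\end{itemize}
\end{thm}

The proof occupies the rest of this section. Fix $x\in\mathfrak a$ at which the affine roots take pairwise distinct values, none of them in $\frac12\mathbb Z$. We call $c(x)$ the \emph{value} of $c$. For $m/2\le s\le m$ let $H^s$ be spanned by $T_{m+1}$ and the roots of value $>s$. Thus $H^m=I^m$ and $H^{m/2}=H_x$. The level $H^s$ is normal in $B_s=T_0G_{x,m-s}$.

Label an affine root by $+$ if its value is $>s$, and by $-$ if its value is $<m-s$. Finitely many roots remain unlabelled, and $*$ interchanges the two labels. Let $\Xi_s$ be the union of the $\ph$-orbits which carry no label, so that $\#\Xi_m=e$. A \emph{string} is a non-empty run $c,\ph c,\dots,\ph^{j-1}c$ of unlabelled roots such that $\ph^{-1}c$ and $\ph^jc$ both have the label $+$.

The group $D_s=\bigcap_{i\in\mathbb Z}\ph^iB_s$ is spanned by $T_0$ and the orbits without the label $-$. Let $\bar D_s$ be its quotient by the normal subgroup generated by the $\ph^i(D_s\cap H^s)$. That subgroup is spanned by $T_{m+1}$ and the roots of $D_s$ outside $\Xi_s$. So, as a variety, $\bar D_s$ is the product of $\bar T$ with one affine line for each element of $\Xi_s$.

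\subsection{Stabilizers}

The group $S_s=\{u\in B_s\colon\lambda_0(u)\in H^s\}$ acts on $X_{H^s}$ through $\bar S_s=S_s/(H^s\cap\ph^{-1}H^s)$, which embeds into $B_s/H^s$. For $w_m=I^m\dot wI^m$ we have $\bar S_m=I_{m,w_m}/I^m$.

\begin{lm}\label{lm:stab}
The inclusion $D_s^\ph\subseteq S_s$ induces an isomorphism $\bar D_s^\ph\cong\pi_0(\bar S_s)$. The dimension of $\bar S_s$ is the number of strings.
\end{lm}

\begin{proof}
If $S_s\subseteq K$ for a group $H^s\subseteq K\subseteq B_s$, then also $S_s\subseteq H^s(B_s\cap\ph^{\pm1}K)$. Starting with $K=B_s$ and intersecting repeatedly, we find that $S_s$ lies in the group $\tilde S$ spanned by $T_0$, the roots with label $+$, the set $\Xi_s$ and the strings.

Let $\tilde S_r$ be generated by $H^s$ and the strings whose least value is $\ge r$. Let $c$ lie in a string, and let $c'$ lie in a string or in $\Xi_s$. Apply powers of $\ph$, or of $\ph^{-1}$, to both until one of them acquires a label. Up to this point both values are positive, and at this point their sum exceeds $m$. So if $c+c'$ is constant, it is $>m$. Moreover, any root $ic+jc'$ with $i,j\ge1$ has the label $+$ or lies in a string with larger least value than that of $c$. The same holds for $c+1$.

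Hence the $\tilde S_r$ are normal in $\tilde S$, we have $\tilde S/\tilde S_0=\bar D_s$, and each non-trivial $\tilde S_r/\tilde S_{r+}$ is the product of the lines belonging to one string. By checking on root subgroups, we see that the projection $\tilde S\cap\ph^{-1}\tilde S\to\bar D_s$ commutes with $\ph$. So $S_s$ maps to $\bar D_s^\ph$, and $D_s^\ph$ maps onto this group by Lang's theorem.

For $u\in S_s\cap\tilde S_r$, the congruence $\ph(u)\equiv u$ modulo $H^s$ determines each coordinate along the string $c,\dots,\ph^{j-1}c$ from the preceding one. So the image of $S_s\cap\tilde S_r$ in $\tilde S_r/\tilde S_{r+}$ lies in a copy of $\bG_a$. The elements $v\ph(v)\cdots\ph^j(v)$ with $v\in U_{\ph^{-1}c}$ fill this copy. Thus the kernel of $\bar S_s\to\bar D_s^\ph$ is an iterated extension of groups $\bG_a$, one for each string.
\end{proof}

\subsection{Lowering the level}

Fix a generic $\psi$. Let $\mathcal R_s$ be the category of representations of $\bar D_s^\ph$ on which $\sT^\ph$ acts by $\psi$. By Lemma \ref{lm:stab} it contains $\sH_i(H^s)[\psi]$. Read each $\ph$-orbit forwards, ignoring unlabelled roots, and let $\mu(s)$ be the total number of places where $+$ is followed by $-$. Each of the $l(H^s)$ roots $c\in H^s$ with $\ph c\notin H^s$ either marks such a place or precedes a string. Hence
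\begin{equation}\label{eq:mu}
\mu(m)=l(w)-\dim\bar S_m,\qquad\mu(m/2)=l(H_x).
\end{equation}
As $s$ decreases, all these data change only when $s$ passes the value of an affine root.

\begin{prop}\label{prop:step}
Let $s=a(x)\in(m/2,m)$, and let $s'$ be slightly smaller than $s$. There is an equivalence $\mathcal R_s\to\mathcal R_{s'}$, independent of $b$, which divides dimensions by $q^{\#(\Xi_s\smallsetminus\Xi_{s'})/2}$. It sends $\sH_{i+\mu(s)}(H^s)[\psi]$ to $\sH_{i+\mu(s')}(H^{s'})[\psi]$, compatibly with $J_b(F)$.
\end{prop}

\begin{proof}
We have $H^{s'}=H^sU_a$. In passing to $s'$, the root $a$ receives the label $+$ and $a^*$ the label $-$. Every $c\in B_s$ other than $a^*$ has value $>m-s$, so $U_c$ commutes with $U_a$ modulo $I^m$.

\textbf{Case $a\notin\Xi_s$.} Then $\bar D_{s'}=\bar D_s$, and we take the identity functor. The roots $a$ and $a^*$ lie in different runs of unlabelled roots, since otherwise their whole orbit would be unlabelled. If one of the two labels next to $a$ is $+$, then $a$ escapes, $\mu(s')=\mu(s)$, and Lemma \ref{lm:key}(i) applies. If both are $-$, then $a^*$ escapes in both directions, $\mu(s')=\mu(s)+2$, and Lemma \ref{lm:key}(ii) applies to every $\theta$ extending $\psi$.

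\textbf{Case $a\in\Xi_s$.} Let $O$ be the orbit of $a$, and for $c\in O$ let $\bar U_c\cong\bG_a$ be the image of $U_c$ in $\bar D_s$. By $\ph$-invariance, $\bar U_c$ commutes with the images of $T_1$ and of all root subgroups except $U_{c^*}$. So $\bar E=\sT\prod_{c\in O}\bar U_c$ is a normal subgroup of $\bar D_s$. Let $E\subseteq D_s$ be its preimage, and let $Z=\{u\in\bar E\colon\lambda_0(u)\in\bar U_a\}$. We claim that
\begin{equation}\label{eq:trans}
\coh_c^*(\cX)[\psi]=\coh_c^*(X_{H^s})[\psi]\otimes_{\bar E^\ph}\coh_c^*(Z)[\psi],
\end{equation}
where $z\colon\cX\to\bA^1$ and $R$ are as in Lemma \ref{lm:key} for $H=H^s$, and $D_{s'}^\ph$ acts on $Z$ by conjugation.

Indeed, let $\tilde Z=\{u\in E\colon\lambda_0(u)\in H^{s'}\}/(E\cap R)$. By Lang's theorem it is a torsor over $\bA^1=\bar U_a$ under $(E\cap S_s)/(E\cap R)$. Multiplication identifies $X_{H^s}\times\tilde Z$ with $\cX\times_{\bA^1}\tilde Z$. By Lemma \ref{lm:stab} the structure group acts on $\coh_c^i(X_{H^s})$ through $\bar E^\ph$. So $R^iz_!\overline{\mathbb Q}_\ell$ is the local system attached to this representation and the $\bar E^\ph$-torsor $Z$. We will see that $\coh_c^*(Z)[\psi]$ lies in one degree, so the Leray spectral sequence gives \eqref{eq:trans}.

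Let $D'$ be the image of $D_{s'}$ in $\bar D_s$. It is the locus where the coordinates indexed by $O^*$ vanish.

Suppose $O\ne O^*$. Then $\mu(s')=\mu(s)$. The group $\bar E=\sT\times\bar U_O$ is commutative, where $\bar U_O=\prod_{c\in O}\bar U_c$, and $\bar D_{s'}=D'/\bar U_O$. The variety $Z$ is the product of $\sT^\ph$ with a subgroup $\bG_a\subseteq\bar U_O$ which contains $\bar U_O^\ph$. So \eqref{eq:trans} says that $\sH_i(H^{s'})[\psi]$ is the space of $\bar U_O^\ph$-invariants in $\sH_i(H^s)[\psi]$. The commutator and $\psi$ pair $\bar U_O$ perfectly with the coordinates indexed by $O^*$. Hence $\bar D_s^\ph$ permutes transitively the $q^{\#O}$ characters of $\bar E^\ph$ extending $\psi$, and the stabilizer of $\psi\otimes1$ is $D'^\ph$. By Clifford theory, taking $\bar U_O^\ph$-invariants is an equivalence which divides dimensions by $q^{\#O}$.

Suppose $O=O^*$, say $\#O=2h$ and $a^*=\ph^ha$. Then $\mu(s')=\mu(s)+1$. We have $D'=\bar D_{s'}$, $\bar D_s=\bar ED'$ and $\bar E\cap D'=\sT$. Lemma \ref{lm:heis} applies to $\bar E$, with center $\sT$ and $\Lambda=\bar U_{\ph^{1-h}a}\cdots\bar U_a$. Each element of $\Lambda$ is $\ph$-conjugate into $\bar U_a$ by a unique element of $\Lambda_0$, so $Y_\Lambda\cong Z$. Thus $\coh^*_c(Z)[\psi]$ lies in degree $1$. It is a representation of $\bar E^\ph\rtimes D'^\ph$ which extends the unique irreducible representation of $\bar E^\ph$ over $\psi$, and it has dimension $q^h$. Tensoring with it over $\bar E^\ph$ is therefore the required equivalence.
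\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $w_m=I^m\dot wI^m$]
We have $\bar D_{m/2}=\bar T$. Composing the equivalences of Proposition \ref{prop:step}, define $\omega_\theta\in\mathcal R_m$ as the object corresponding to $\theta\in\mathcal R_{m/2}$. Together with Lemma \ref{lm:stab} this proves (ii). For every $b$ we obtain
\[ \sH_{i+\mu(m)}(I^m)[\psi]\cong\bigoplus_{\theta|_{\sT^\ph}=\psi}\sH_{i+l(H_x)}(H_x)[\theta]\otimes\omega_\theta. \]
By Theorem \ref{thm:adapted}(iii), the first factor on the right is $\Pi_\theta$ if $b$ is $\sigma$-conjugate to $\dot w$ and $i=\langle2\rho,\nu_b\rangle$, and it is zero otherwise. The cohomological degree on the left is $2l(w)-\mu(m)-i$. Now use \eqref{eq:mu}.
\end{proof}

\subsection{The other relative positions}

It remains to show that the other classes $w_m$ do not contribute. We do this by Shintani descent and a dimension count. We need the following variant of \cite{Yu} Theorem 9.4. For a generic $\theta$ let $\hat\theta$ denote its pull-back along the projection $G_{y,m/2+}\to\bar T$.

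\begin{lm}\label{lm:int}
Let $\ph_1$ be $\ph$ or a power of $\sigma$, and let $y,y'\in\cA$ be fixed by $\ph_1$. Let $\theta,\theta'$ be generic characters of $\bar T^{\ph_1}$. If $g\in G^{\ph_1}$ is such that $\hat\theta$ and ${}^g\hat\theta'$ agree on $(G_{y,m/2+}\cap{}^gG_{y',m/2+})^{\ph_1}$, then $g\in G_{y,m/2}N_TG_{y',m/2}$.
\end{lm}

\begin{proof}
The quotient of $G_{y,m/2+}\cap{}^gG_{y',m/2+}$ by the connected group $G_{y,m+}\cap{}^gG_{y',m+}$ is connected and commutative. So the pull-backs of $\cL_\theta$ and $\cL_{\theta'}$ to it are isomorphic, and we use only this.

Apply the Bruhat decomposition to alcoves adjacent to $y$ and $y'$, and translate $(y',\cL_{\theta'})$ by an element of $N_T$. We may then assume $g=u_1u_2$, with $u_1\in U^+\cap G_{y,0}$ and $u_2\in U^-\cap G_{y',0}$. Here $U^\pm$ are the unipotent groups of a positive system with $\alpha(y-y')\ge0$ for $\alpha>0$.

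Let $s$ be maximal with $u_1\in G_{y,s}$ and $u_2\in G_{y',s}$, and suppose $s<m/2$. By symmetry we may assume $u_1\notin G_{y,s+}$. Among the roots $a$ with $a(y)=s$ at which $u_1$ has a coordinate $z\ne0$, choose one whose gradient has minimal height. Then $h=u_{a^*}(z')$ lies in $G_{y,m-s}\cap G_{y',m-s}$. The element $u_1hu_1^{-1}\in G_{y,m-s}$ projects to $\iota(\pm zz')$. Its conjugate $u_2^{-1}hu_2$ by $g^{-1}$ lies in $U^-\cap G_{y',m-s}$ and projects to $1$. Letting $z'$ vary, we find that $\iota^*\cL_\theta$ is trivial, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\Gamma=I/I^m$, $I'=\ph^{-1}I$ and $R=I^m\cap\ph^{-1}I^m$. The connected group $Q=(I\cap I')/R$ acts on $\Gamma$ by $\gamma\cdot u=u^{-1}\gamma\ph(u)$, and the stabilizer $Q_1$ is $\bar S_m$. After $I$-$\sigma$-conjugation we have $w_m=I^m\gamma\dot wI^m$ with $\gamma\in\Gamma$. The stabilizer $Q_\gamma$ acts on $X^m_{w_m}(b)=\lambda^{-1}(\gamma I^m)/R$. Suppose that a generic $\psi$ occurs in the cohomology. By the homotopy principle, $\pi_0(Q_\gamma)$ has an irreducible representation on which $\sT^\ph$ acts by $\psi$. We must show that $\gamma\in1\cdot Q$.

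Choose $N$ so divisible that $\sigma_N=\sigma^N$ fixes $\dot w$ and $\gamma$, agrees with $\ph^N$ on $T$, and acts trivially on $X_*(T)$, $\cA$, $\pi_0(Q_1)$ and $\pi_0(Q_\gamma)$. A subscript $N$ on a group denotes its $\sigma_N$-fixed points. Let $\mathcal C$ be the space of $Q_N$-invariant functions on $\Gamma_N$ which transform under $\sT_N$ by $\psi\circ\Nm$. Let $n_\psi$ be the number of characters of $\bar T^\ph$ extending $\psi$.

Let $\delta\in\{1,\gamma\}$, and let $\omega$ be an irreducible character of $\pi_0(Q_\delta)$ over $\psi$. Define
\[ f_\omega(\delta\cdot u)=\omega(\sigma_N(u)u^{-1}) \]
on $\Gamma_N\cap\delta\cdot Q$, and extend by zero. This function is well defined and $Q_N$-invariant. It lies in $\mathcal C$, because $\sigma_N(\tau)\tau^{-1}=\Nm\lambda_0(\tau)$ for $\tau\in\sT$. By Lang's theorem for $Q$, the $f_\omega$ belonging to one $\delta$ are linearly independent. For $\delta=1$ there are $n_\psi$ of them, by (ii). So it suffices to prove $\dim\mathcal C\le n_\psi$.

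Decomposing the regular representation of $\Gamma_N$ gives
\[ \dim\mathcal C=\sum_\omega\dim\Hom_{(I\cap I')_N}(\omega,\omega\circ\ph), \]
where $\omega$ runs through the irreducible representations of $\Gamma_N$ over $\psi\circ\Nm$. Apply Proposition \ref{prop:step} with $\sigma_N$ in place of $\ph$. Then $\bar D_m=\Gamma$, all orbits are single roots, and each step takes invariants under one root subgroup. So the $\omega$ correspond bijectively to the characters $\theta'$ of $\bar T_N$ over $\psi\circ\Nm$, and $\omega\subseteq\Ind_{K_N}^{I_N}\theta'$ for $K=T_0H_x$.

Put $K'=\ph^{-1}K$. By Mackey's formula, the term of $\omega$ is at most the number of double cosets in $K_N\backslash I_NI'_N/K'_N$ which intertwine $\theta'$ and $\theta'\circ\ph$. We have $N_T\cap II'=T_0$, so by Lemma \ref{lm:int} such a coset lies in $KK'$. As $K\cap K'$ is connected, it is the coset of $1$. Hence the term is at most $1$, and it is $0$ unless $\theta'=\theta'\circ\ph$. The $\ph$-invariant $\theta'$ are the $\theta\circ\Nm$ with $\theta$ extending $\psi$. Thus $\dim\mathcal C\le n_\psi$.
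\end{proof}

\section{Relation to cuspidal types}\label{sec:types}

\subsection{The elliptic case}

Assume that $w\sigma$ is elliptic, that is, $A$ has no non-zero fixed vector. Then $\cA_\ph=\{y\}$ and $T^\ph=Z_G(F)T_0^\ph$, where $Z_G$ is the center of $G$. Let $\chi$ be a character of $T^\ph$ whose restriction $\theta$ to $T_0^\ph$ is generic of level $m$, and let $w_m=I^m\dot wI^m$. Extend $\omega_\theta$ and $\kappa_\theta$ to $\omega_\chi$ and $\kappa_\chi$ by letting $Z_G(F)$ act through $\chi$. Let $R_\chi$ be the multiplicity space of the maximal $\omega_\chi$-isotypic quotient of $\coh^*_c(X^m_{w_m}(\dot w))$.

\begin{cor}\label{cor:ell}
One has $R_\chi\cong\cInd_{T^\ph G_{y,m/2}^\ph}^J\kappa_\chi$, and this is a finite direct sum of irreducible supercuspidal representations. It is irreducible if $\chi|_{T_1^\ph}$ has trivial stabilizer in $N_T^\ph/T^\ph$. That condition always holds for inner forms of $\GL_n$.
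\end{cor}

\begin{proof}
The formula follows from Theorem \ref{thm:main}. The restriction of $\kappa_\chi$ to $G^\ph_{y,m/2+}$ is a multiple of $\hat\theta$. So by Lemma \ref{lm:int} an element $g\in J$ which intertwines $\kappa_\chi$ lies in $G_{y,m/2}nG_{y,m/2}$ for some $n\in N_T$. By the Bruhat decomposition, the class of $n$ in $\tilde W$ is $\ph$-invariant. Hence $n$ fixes $y$, and by Lang's theorem $g\in N_T^\ph G^\ph_{y,m/2}$. This group contains the inducing group as a normal subgroup of finite index. Both assertions now follow from the usual intertwining criterion (\cite{BH} 11.4), since $T_1^\ph$ acts on $\kappa_\chi$ by $\chi$. For $\GL_n$, genericity says that the $n$ components of $\cL_\theta$ on $\sT$ are distinct, so no non-trivial permutation fixes it.
\end{proof}

\subsection{The exact range for $\GL_2$}

Let $G=\GL_2$, with $T$ diagonal and $I$ standard. As in \cite{Iv}, let $\dot w=\left(\begin{smallmatrix}0&t^{-n}\\-t^n&0\end{smallmatrix}\right)$, now for any $n\ge1$, and let $w_m=I^m\dot wI^m$. Then $\dot w$ is $\sigma$-conjugate to $1$, $l(w)=2n-1$, and $\ph$ acts on $\cA$ as the reflection in a vertex $y$. We have $T^\ph=E^\times$, where $E/F$ is unramified quadratic. We identify $J$ with $\GL_2(F)$ and put $K^i=G_{y,i}^\ph$. A pair $(E/F,\chi)$ is admissible if and only if $\theta=\chi|_{T_0^\ph}$ is non-singular. Its essential level, the least level of a twist of $\chi$ by a character factoring through the norm, is $r=r_\alpha$.

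\begin{thm}\label{thm:gl2}
Let $m\ge0$ and $n\ge1$. Let $(E/F,\chi)$ be admissible, of level $\le m$ and essential level $r$. Let $V$ be the maximal quotient of $\coh_c^*(X^m_{w_m}(1))$ on which $E^\times$ acts by $\chi$.
\begin{itemize}
\item[(i)] If $2(m-n)<r$, then $V$ lies in degree $2n+2m-1-r$, and $V\cong\pi_\chi$.
\item[(ii)] If $2(m-n)\ge r$, then $V$ lies in degree $4n-2$. It is compactly induced from a character of $E^\times K^{m-n+1}$ extending $\chi$, and it is not isomorphic to $\pi_\chi$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\alpha$ be the root with $\alpha(x-y)>0$ for $x\in\mathfrak a$. Let $a_j$ be the affine root with gradient $\alpha$ and $a_j(y)=j$. For $i+j>r$ let $H(i,j)$ be the level generated by $T'$, $U_{a_i}$ and $U_{\ph a_j}$. Put $i=m-n+1$. Then $T'I^m=H(i,m+n)$. By Lang's theorem for $T'/T_{m+1}$, passing from $I^m$ to $T'I^m$ replaces $\sH_*$ by its $T'^\ph$-invariants, so it does not change the $\theta$-part. The root $\ph a_j$ escapes as long as $j\ge i$. So Lemma \ref{lm:key}(i) allows us to replace the level by $H=H(i,\max(i,r+1-i))$.

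(i) Here $H=H_C$ for a chamber $C$ with $l(C)=r+1-2i$. By Theorem \ref{thm:adapted}(iii) the degree is $2l(w)-l(C)$, as claimed. If $r=0$, the inducing representation is, up to twist, the cuspidal representation of $\GL_2(k)$ attached to $\theta_0$, so $V\cong\pi_\chi$ by \cite{BH} 19.1. If $r$ is odd, no wall passes through $y$, and the inducing representation is the character of $E^\times K^{(r+1)/2}$ used in \cite{BH} 19.3.

Let $r>0$ be even. Then $\kappa=\coh^1_c(Y_\Lambda)[\theta]$. An element $\zeta\in\mathbb F_{q^2}^\times\smallsetminus\mathbb F_q^\times$ acts on $Y_\Lambda$ with fixed locus $\sZ^\ph$. By the fixed point formula (\cite{DL} 3.2), its trace on $\kappa\otimes\theta_0$ is $-\chi(\zeta)$. Together with the central character, this characterizes the extension of $\eta$ used in \cite{BH} 19.4. These descriptions are compatible with twisting, so they also cover non-minimal $\chi$.

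(ii) Here $H=H(i,i)$ is $\ph$-stable, so $X_H=J/H^\ph$ by Lang's theorem. This gives the degree and the representation. It is compactly induced from a representation of $F^\times K^0$ of dimension $(q-1)q^{2i-1}$, whereas $\pi_\chi$ is induced from one of dimension $(q-1)q^r$. Since $2i-1>r$, a comparison of formal degrees shows that the two are not isomorphic.
\end{proof}

For a minimal pair of level $m\ge2n$ we are in case (ii). Then $e=2(m-2n+1)$, and Corollary \ref{cor:ell} recovers $\pi_\chi$ from the same variety, with $\chi$ replaced by the representation $\omega_\chi$ of dimension $q^{m-2n+1}$.

\end{document}
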